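\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{mathptmx}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\DeclareMathOperator{\Homeop}{Homeo^+}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title[Convergence actions and promotion of pseudo-fibering]{On laminar groups, convergence group actions, \\ and the promotion of pseudo-fibering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
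Alonso, Baik and Samperton proved that a purely hyperbolic pseudo-fibered group acts on the 2-sphere as a convergence group. We show that no hypothesis on the group is needed: the conclusion holds for the full symmetry group of the two laminations, and for a much larger class of laminations. We then prove that pseudo-fibered groups are, up to finite index and isomorphism, exactly the convex cocompact Kleinian groups. Finally, we prove Baik's conjecture that a purely hyperbolic pseudo-fibered group is conjugate on the circle to a Fuchsian group.

\smallskip
\noindent \textbf{MSC classes:} 20F65, 20H10, 37C85, 37E10, 57M60.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By work of Thurston \cite{Thurston97} and Calegari--Dunfield \cite{CD}, many 3-manifold groups act on the circle with invariant laminations. Baik \cite{Baik} began the study of the converse problem, which is to recognize a group from the laminations it preserves. The case of two laminations was taken up by Alonso, Baik and Samperton \cite{ABS}. They call a finitely generated subgroup of $\Homeop(S^1)$ \emph{pseudo-fibered} if it preserves two very full, loose laminations with distinct endpoints. The model is the fundamental group of a closed hyperbolic surface bundle.

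Collapsing the leaves of both laminations turns the circle into a 2-sphere. It is shown in \cite{ABS} that a pseudo-fibered group acts on this sphere as a convergence group, provided that it is \emph{purely hyperbolic}, that is, has no pseudo-Anosov-like elements. This proviso excludes the groups of surface bundles themselves.

Our first result, proved in Section \ref{sec:sphere}, removes every assumption on the group. It also allows more general laminations, which we call \emph{admissible pairs}. These include the veering pairs of Baik--Jung--Kim \cite{BJK} and the laminations of the CaTherine wheels of Calegari--Loukidou \cite{CL}. Definitions are in Section \ref{sec:prelim}.

\begin{thmx}\label{thm:sphere}
Let $(\Lambda_1,\Lambda_2)$ be an admissible pair, for instance two very full, loose laminations with distinct endpoints. Then the group of all elements of $\Homeop(S^1)$ preserving $\Lambda_1$ and $\Lambda_2$ acts faithfully on the associated 2-sphere as a convergence group.
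\end{thmx}

Apart from \cite{ABS}, the closest results start from a 3-manifold of finite type. Fenley \cite{Fenley} obtains a uniform convergence action from a pseudo-Anosov flow without perfect fits on a closed atoroidal manifold. Manning, Schleimer and Segerman \cite{MSS} obtain a geometrically finite one from a finite veering triangulation. Theorem \ref{thm:sphere} gives the convergence property with no manifold and no finiteness assumption.

The Tits alternative of \cite{ABS} says that a subgroup of a torsion-free pseudo-fibered group is virtually abelian unless it contains a non-abelian free group. Theorem \ref{thm:sphere} yields the stronger form asked for in Section 4.3 of that paper, with torsion allowed.

\begin{thmx}\label{thm:tits}
A subgroup of $\Homeop(S^1)$ preserving two very full, loose laminations with distinct endpoints is virtually cyclic or contains a non-abelian free group.
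\end{thmx}

In Section \ref{sec:kleinian} we determine which groups are pseudo-fibered, up to finite index.

\begin{thmx}\label{thm:kleinian}
Every pseudo-fibered group is word-hyperbolic and virtually torsion-free, and every torsion-free pseudo-fibered group is isomorphic to a convex cocompact Kleinian group. Conversely, every convex cocompact Kleinian group has a finite index subgroup isomorphic to a pseudo-fibered group.
\end{thmx}

Word-hyperbolicity was conjectured in \cite{ABS}. Theorem \ref{thm:kleinian} also settles the Promotion of Pseudo-Fibering Conjecture of \cite{ABS} (see also \cite[Conjecture 11.2]{BK}). That conjecture is false as stated, and becomes true once convex cocompact groups of infinite covolume are added to its list (Corollary \ref{cor:promotion}).

The nearest earlier result is due to Baik, Jung and Kim \cite{BJK}. They show that a group preserving a veering pair is a 3-orbifold group, and that the orbifold is hyperbolic when the action is cofinite. In a veering pair each gap must interleave with a gap of the other lamination. This fails for many pseudo-fibered groups, since two minimal filling laminations of a closed surface may have gaps with different numbers of sides. Other reconstructions of 3-manifolds \cite{BWZ,BFM,MT} impose dynamical conditions on an action on a bifoliated plane, and the one in \cite{CL} assumes that the group is hyperbolic with boundary $S^2$. We build the manifold from the convergence property. Cannon's conjecture is not used.

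In Section \ref{sec:fuchsian} we return to the purely hyperbolic case. Here \cite{ABS} expects a stronger conclusion than convergence on $S^2$, following a conjecture of Baik \cite{Baik}. We prove this conjecture.

\begin{thmx}\label{thm:fuchsian}
A purely hyperbolic pseudo-fibered group acts on $S^1$ as a convergence group. It is therefore topologically conjugate to a Fuchsian group.
\end{thmx}

The laminations are needed here, since Kova\v{c}evi\'c \cite{Kovacevic} constructed groups of M\"obius-like homeomorphisms which are not conjugate into $\mathrm{PSL}_2(\RR)$. The proof of Theorem \ref{thm:fuchsian} is an induction on rank, using actions on $\RR$-trees.

\section{Preliminaries}\label{sec:prelim}

We draw a pair of distinct points of $S^1$ as a Euclidean chord of the closed unit disk $\DD$. Two chords \emph{cross} if their endpoints are linked. A \emph{lamination} is a closed set of chords, called \emph{leaves}, no two of which cross. A \emph{gap} is the closure in $\DD$ of a component of the complement of the leaves in the open disk. By a \emph{face} we mean a gap, or a leaf which is not a side of a gap. The faces cover the open disk. Each face is the convex hull of its \emph{vertices}, the points where it meets $S^1$.

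\begin{defn}
A lamination is \textbf{very full} if every gap has finitely many vertices, and \textbf{loose} if distinct faces are disjoint. A gap is a \textbf{crown} if its vertices have exactly one accumulation point, its \textbf{pivot}, and approach it from both sides.
\end{defn}

In \cite{ABS}, loose means that two leaves with a common endpoint are sides of one gap. This forbids three leaves with a common endpoint, so for very full laminations the two definitions agree.

\begin{defn}
A pair $(\Lambda_1,\Lambda_2)$ of loose laminations is \textbf{admissible} if, whenever a face of $\Lambda_1$ and a face of $\Lambda_2$ share a vertex $p$, both are crowns with pivot $p$. Such a point $p$ is a \textbf{cusp}. We write $\Aut(\Lambda_1,\Lambda_2)$ for the group of elements of $\Homeop(S^1)$ preserving each $\Lambda_i$, and call its elements \textbf{automorphisms}.

A \textbf{pseudo-fibered pair} is a pair of very full, loose laminations such that no leaf of one shares an endpoint with a leaf of the other. A \textbf{pseudo-fibered group} is a finitely generated group of automorphisms of a pseudo-fibered pair.
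\end{defn}

A pseudo-fibered pair is admissible and has no cusps. The definition in \cite{ABS} also asks that the group be discrete and that nontrivial elements have countably many fixed points. Both conditions are automatic, by Theorem \ref{thm:sphere} and Lemma \ref{lem:pA}.

From now on $(\Lambda_1,\Lambda_2)$ is an admissible pair. There are only countably many gaps, hence only countably many cusps. A pivot is not an endpoint of a side of its crown. It follows that
\begin{equation}\label{eq:endpoints}
\text{an endpoint of a leaf of one lamination lies in no face of the other.}
\end{equation}

\subsection{Rainbows and medians}

Let $R_i$ be the equivalence relation on $\DD$ whose classes are the faces of $\Lambda_i$ and the remaining points of $S^1$. Following \cite{Baik}, a \emph{rainbow} at $p\in S^1$ is a sequence of leaves whose two endpoints converge to $p$ from opposite sides. We call $p$ \emph{generic} if it lies in no face of either lamination.

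\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item The relation $R_i$ is closed.
\item If $p\in S^1$ lies in no face of $\Lambda_i$, then $\Lambda_i$ has a rainbow at $p$.
\item Generic points are dense in $S^1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $A_n$ be distinct faces, with vertices $x_n\to x$ and $y_n\to y\ne x$. Since classes are closed and are the convex hulls of their vertices, it suffices to show that $xy$ is a leaf. One component of $S^1\setminus A_n$ contains $x_{n+1}$ and $y_{n+1}$. It contains neither $x_n$ nor $y_n$, so the leaves cutting off these components converge to $xy$.

(2) Let $q_n\to p$ along the open diameter ending at $p$. By (1), the face containing $q_n$ shrinks to $p$. It has vertices on both sides of $p$, and the leaves cutting off $p$ from these faces form a rainbow.

(3) The vertices of the faces of $\Lambda_1$ of diameter at least $1/n$ form a closed set, by (1). Suppose it contains an open arc. A point of this arc which is not a cusp has a rainbow in $\Lambda_2$, contradicting \eqref{eq:endpoints}. So the set is nowhere dense. The same holds for $\Lambda_2$, and Baire's theorem applies.
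\end{proof}

Call a point of $S^1$ \emph{$i$-free} if it lies in no face of $\Lambda_i$ or is a cusp. Every point is $1$-free or $2$-free.

\begin{lem}\label{lem:median}
Let $x,y,z$ be distinct $i$-free points. There is a unique face $A$ of $\Lambda_i$ such that no component of $S^1\setminus A$ contains two of them. It is a gap, and it contains at most one of $x,y,z$. The same face is obtained for all $i$-free triples close enough to $(x,y,z)$.
\end{lem}

We call $A$ the \emph{median} of $x,y,z$ in $\Lambda_i$.

\begin{proof}
For $q$ on the open chord $xy$, let $A_q$ be the face containing $q$. No component of $S^1\setminus A_q$ contains both $x$ and $y$. Let $U_x$ be the set of $q$ for which some component contains $y$ and $z$, and $U_y$ the set for which some component contains $x$ and $z$. These sets are disjoint, and they are open because $R_i$ is closed. As $q\to x$, either $A_q$ shrinks to $x$, or $x$ is a cusp and $A_q$ is eventually its crown. In both cases $q\notin U_y$. Likewise $q\notin U_x$ for $q$ near $y$. By connectedness some $q$ lies in neither set, and we take $A=A_q$.

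Any other face $B$ has its vertices in a single component $I$ of $S^1\setminus A$. The arc $S^1\setminus I$ then misses $B$ and contains two of the three points. This proves uniqueness. An $i$-free vertex of a face is its pivot, so $A$ contains at most one of the points. If $A$ were a leaf it would contain none of them, and one of its two complementary arcs would contain two. Finally, a pivot is not in the closure of any component of $S^1\setminus A$, so the defining property of $A$ persists for nearby triples.
\end{proof}

\subsection{The Cannon--Thurston map and convergence groups}

The following construction comes from \cite{CT}; compare \cite{Baik,MSS}. Draw $\Lambda_1$ and $\Lambda_2$ in the two hemispheres of a sphere with equator $S^1$. Decompose this sphere into faces and generic points, merging the two crowns at each cusp. Each piece is a point, an arc, a disk, or two disks meeting in one point. Extend each $R_i$ trivially to the other hemisphere. Then the relation of lying in the same piece is $R_1R_2\cup R_2R_1$, which is closed.

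Moore's theorem \cite{Moore} says that the quotient of a 2-sphere by a closed equivalence relation whose classes are proper non-separating continua is a 2-sphere. We denote our quotient by $S^2$. Every piece meets the equator, so we get a quotient map $\pi\colon S^1\to S^2$ and an action of $\Aut(\Lambda_1,\Lambda_2)$ on $S^2$. The action is faithful, since each generic point is a whole fiber of $\pi$. For a pseudo-fibered pair, all fibers are finite.

A sequence $(g_n)$ of homeomorphisms of $Z=S^1$ or $S^2$ \emph{collapses} if there are $a,b\in Z$ such that $g_n\to a$ locally uniformly on $Z\setminus\{b\}$. Equivalently, the graphs of the $g_n$ accumulate only on the \emph{cross} $(\{b\}\times Z)\cup(Z\times\{a\})$. A \emph{convergence group} is a group in which each sequence of distinct elements has a collapsing subsequence.

We use the following standard facts \cite{Tukia94,Bowditch99}. A convergence group acts properly discontinuously on the space of distinct triples, and so is countable. An element of infinite order has one or two fixed points, and if it has two, then the stabilizer of either is virtually cyclic. An infinite convergence group with no non-abelian free subgroup preserves a set of one or two points. We also use the Convergence Group Theorem: a convergence subgroup of $\Homeop(S^1)$ is conjugate to a Fuchsian group \cite{Tukia88,Gabai,CJ}.

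\section{Admissible pairs and convergence group actions on $S^2$}\label{sec:sphere}

\subsection{Automorphisms with three fixed points}

We call a nontrivial automorphism with at least three fixed points a \emph{pA element}. For a pseudo-fibered pair, the next lemma shows that these are the properly pseudo-Anosov-like elements of \cite{ABS}. Accordingly, a group of automorphisms is \emph{purely hyperbolic} if it has no pA element. Versions of Lemmas \ref{lem:pA} and \ref{lem:elements} appear in \cite{Baik,ABS,BJK}, and gap stabilizers of veering pairs are computed in \cite{BJK}. We give proofs in our setting.

\begin{lem}\label{lem:pA}
Let $h$ be a pA element. There are faces $A^+$ and $A^-$, one from each lamination, such that $\Fix_h$ is the set of vertices of $A^+\cup A^-$. Each component of $S^1\setminus\Fix_h$ has one endpoint in $A^+\setminus A^-$ and one in $A^-\setminus A^+$, and $h$ moves its points towards $A^+$. As $n\to+\infty$, the graphs of $h^n$ accumulate only on $(A^-\times S^1)\cup(S^1\times A^+)$.
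\end{lem}

\begin{proof}
Let $(a_0,a_1)$ be a component of $S^1\setminus\Fix_h$. Suppose $a_0$ is a cusp. Then $h$ acts by a shift on the isolated vertices of a crown at $a_0$. The shift is trivial, because $h$ has other fixed points. So fixed points approach $a_0$ from both sides, which is absurd. Hence $a_0$ lies in no face of $\Lambda_i$, for some $i$.

Replacing $h$ by $h^{-1}$ if necessary, assume that points of $(a_0,a_1)$ move towards $a_1$. Let $c$ be a third fixed point. A rainbow at $a_0$ provides a leaf $uv$ of $\Lambda_i$ with $u\in(c,a_0)$ and $v\in(a_0,a_1)$. The leaves $h^n(uv)$ converge to a leaf $u'a_1$, where $u'\in[c,a_0]$ is fixed. Since $a_0a_1$ is not a leaf of $\Lambda_i$, we have $u'\neq a_0$, and $c$ cannot be chosen arbitrarily close to $a_0$. So there is an adjacent component $(a_{-1},a_0)$ of $S^1\setminus \Fix_h$. Taking $c=a_{-1}$ gives $u'=a_{-1}$. Thus $a_0$ is repelling and $a_{-1}a_1\in\Lambda_i$.

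By \eqref{eq:endpoints}, the points $a_{\pm1}$ lie in no face of the other lamination $\Lambda_j$. Repeating the argument in both directions gives consecutive fixed points $a_k$, $k\in\ZZ$, which are alternately repelling and attracting. The chord $a_{k-1}a_{k+1}$ is a leaf of $\Lambda_i$ for even $k$, and of $\Lambda_j$ for odd $k$. By looseness the attracting points lie in one face $A^+$ of $\Lambda_i$, and the repelling points in one face $A^-$ of $\Lambda_j$.

If $(a_k)$ is periodic, it lists all the fixed points. Otherwise its limits as $k\to\pm\infty$ lie in both faces. Both limits then equal the common pivot, which is the only other fixed point. The faces $A^\pm$ are $h$-invariant. They have no vertex in any $(a_k,a_{k+1})$, since the orbit of such a vertex would accumulate on both $a_k$ and $a_{k+1}$, contrary to \eqref{eq:endpoints}. Finally, a compact subset of $S^1\setminus A^-$ lies in finitely many basins of attracting points, which gives the last assertion.
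\end{proof}

\begin{lem}\label{lem:rigid}
Let $x,y,z$ be distinct points lying in no face of $\Lambda_i$, with median $A$. Let $g_n$ be automorphisms such that $g_nx,g_ny,g_nz$ converge to distinct $i$-free points $x',y',z'$, with median $A'$. After relabeling the points, $x',y'\notin A'$, and for all large $n$ the map $g_n$ carries the components of $S^1\setminus A$ containing $x$ and $y$ to the components of $S^1\setminus A'$ containing $x'$ and $y'$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:median} we may assume $x',y'\notin A'$, and for large $n$ the median of $g_nx,g_ny,g_nz$ is $A'$. So $g_nA=A'$. Moreover $g_nx$ and $g_ny$ eventually lie in the components containing $x'$ and $y'$.
\end{proof}

\begin{lem}\label{lem:cyclic}
Let $A$ be a gap of $\Lambda_i$, and let $I,J$ be distinct components of $S^1\setminus A$. The group $H$ of automorphisms preserving both $I$ and $J$ is trivial or is generated by a pA element.
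\end{lem}

\begin{proof}
A nontrivial $h\in H$ fixes the endpoints of $I$ and $J$, so it is a pA element. By \eqref{eq:endpoints}, one of its two faces is $A$. The other has a vertex in every component of $S^1\setminus A$, and there are at least three components. Two faces with this property must intersect, so the other face does not depend on $h$. Thus all nontrivial elements of $H$ have the same fixed set, and $H$ acts freely on a component $W$ of its complement.

Suppose $H$ is not cyclic. By H\"older's theorem (see \cite{Ghys}), a continuous nondecreasing surjection $\tau\colon W\to\RR$ semiconjugates $H$ to a dense group of translations. Choose nontrivial $h_n\in H$ whose translation lengths tend to $0$. Then $h_nx\to x$ whenever $\{x\}$ is a whole fiber of $\tau$. There are uncountably many such $x$, so for some $j$ three of them lie in no face of $\Lambda_j$. By Lemma \ref{lem:rigid}, some $h_n$ preserves an open arc containing exactly one of these three points. This arc has an endpoint in $W$, and $h_n$ fixes it. This is a contradiction.
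\end{proof}

\subsection{Proof of Theorem \ref{thm:sphere}}

Let $a_1,\dots,a_k$ and $b_1,\dots,b_k$ be two cyclically ordered lists of distinct points of $S^1$, with indices modulo $k\geq1$. We call $(g_n)$ a \emph{step sequence} with these data if its graphs accumulate only on the staircase
$$\bigcup_j\ \big([b_{j-1},b_j]\times\{a_j\}\big)\cup\big(\{b_j\}\times[a_j,a_{j+1}]\big).$$
In particular $g_n\to a_j$ on $(b_{j-1},b_j)$ and $g_n^{-1}\to b_j$ on $(a_j,a_{j+1})$, locally uniformly. When $k=1$ the closed arcs are the whole circle, and the sequence collapses.

\begin{prop}\label{prop:dichotomy}
Every sequence of distinct automorphisms has a subsequence $(g_n)$ of one of the following types.
\begin{enumerate}
\item $g_n=fh^{k_n}$, where $h$ is a pA element and $k_n\to+\infty$.
\item $(g_n)$ is a step sequence, and for each $i$ at most two of the points $a_j$ are $i$-free.
\end{enumerate}
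\end{prop}

\begin{proof}
Lift the maps to $\RR$ so that they send $0$ into $[0,1)$. By Helly's selection theorem we may assume that the lifts converge pointwise to a nondecreasing function $\phi$ with $\phi(t+1)=\phi(t)+1$. Let $Y\subset S^1$ be the set of limits $\lim g_nx$ with $x$ generic.

Suppose that, for some $i$, the set $Y$ contains three $i$-free points. By Lemma \ref{lem:rigid} there is $N$ such that all $g_N^{-1}g_n$ with $n\ge N$ lie in one group $H$ as in Lemma \ref{lem:cyclic}. They are distinct powers of a pA element, so a subsequence has type (1).

Otherwise $Y$ has at most four points, since each point is $1$-free or $2$-free. Generic points are dense and $\phi$ is monotone, so $\phi$ is a step function. Let $b_j$ be its jump points, and let $a_j$ be its value on $(b_{j-1},b_j)$. Modulo $1$, each $a_j$ lies in $Y$. Since the lifts are monotone, the sequence has type (2).
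\end{proof}

We can now prove Theorem \ref{thm:sphere}. The graph of an automorphism on $S^2$ is the image under $\pi\times\pi$ of its graph on $S^1$. So it suffices to show, for each type, that $\pi\times\pi$ maps the accumulation set of the graphs into a cross.

For type (1), Lemma \ref{lem:pA} shows that this set lies in $(A^-\times S^1)\cup(S^1\times fA^+)$, and $\pi$ is constant on the vertices of a face.

For type (2) we may assume $k\ge2$. The point $b_j$ has a rainbow or is the pivot of a crown. In either case some face has vertices $u\in(b_{j-1},b_j)$ and $v\in(b_j,b_{j+1})$. Then $\pi(g_nu)=\pi(g_nv)$ for all $n$, and in the limit $\pi(a_j)=\pi(a_{j+1})$. The same argument for the inverses gives $\pi(b_{j-1})=\pi(b_j)$. So the staircase maps into a cross. \qed

\subsection{Proof of Theorem \ref{thm:tits}}

A circle homeomorphism is \emph{hyperbolic} if it has exactly two fixed points, one attracting and one repelling.

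\begin{lem}\label{lem:elements}
Let $g\ne1$ be an automorphism of a pseudo-fibered pair. If $g$ has a fixed point in $S^1$, then it is a pA element, or it is hyperbolic with generic fixed points. If $g$ has infinite order, then it is hyperbolic or has a power which is a pA element.
\end{lem}

\begin{proof}
Suppose $g$ has one or two fixed points, and let $p$ be one of them. If $g$ moved the points on both sides of $p$ in the same direction, a small leaf of a rainbow at $p$ would cross its own image. So $g$ is hyperbolic, with fixed points $p$ and $q$.

Suppose $p$ lies in a face. This face is invariant and has finitely many vertices, so it is the leaf $pq$. By Lemma \ref{lem:basic}(1), the faces through nearby points provide leaves which converge to $pq$ and have both endpoints in one component of $S^1\setminus\{p,q\}$. Since $g$ translates that component, such a leaf eventually crosses its image. Hence the fixed points are generic.

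If $g$ has infinite order, it fixes a point of $S^2$ by Theorem \ref{thm:sphere}. The fiber over this point is finite, so a power $g^n\neq 1$ has a fixed point in $S^1$. If $g^n$ is hyperbolic, then $g$ fixes its attracting point and is hyperbolic too.
\end{proof}

Consider a nontrivial group of automorphisms fixing a point $p\in S^1$. By Lemmas \ref{lem:pA} and \ref{lem:elements}, its nontrivial elements have infinite order and have two fixed points in $S^2$, one of which is $\pi(p)$. So the group is virtually cyclic. Therefore
\begin{equation}\label{eq:finiteorbit}
\text{a group of automorphisms of a pseudo-fibered pair with a finite orbit in $S^1$ is virtually cyclic.}
\end{equation}
By Theorem \ref{thm:sphere}, an infinite group of automorphisms with no non-abelian free subgroup has a finite orbit in $S^2$, and hence in $S^1$. This proves Theorem \ref{thm:tits}. \qed

\section{Kleinian groups and promotion of pseudo-fibering}\label{sec:kleinian}

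\subsection{A proper action on $\RR^3$}

Let $X$ be the space of ordered pairs of distinct points of $S^2$. We first construct a plane mapping to $X$. Planes are built from pairs of laminations in a similar way in \cite{BJK,BBM,FL}.

\begin{lem}\label{lem:plane}
For any admissible pair, $\Aut(\Lambda_1,\Lambda_2)$ acts faithfully on a plane $P$, preserving orientation, and there is a continuous equivariant map $e\colon P\to X$.
\end{lem}

\begin{proof}
Draw both laminations in the same disk $\DD\subset\widehat\CC$. Extend the closed relation $R=R_1\cap R_2$ trivially to $\widehat\CC$. Its classes are compact and convex, so $\widehat\CC/R$ is a sphere by Moore's theorem. By admissibility each class meets $S^1$ at most once, so $S^1$ maps homeomorphically onto a Jordan curve. The complement of this curve is the disjoint union of two open sets: the image of $\widehat\CC\setminus\DD$, which is connected, and the set $P$ of classes contained in the open disk. By the Schoenflies theorem, $\DD/R$ is a closed disk with interior $P$.

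Each $\DD/R_i$ is a quotient of $S^1$, so automorphisms act on it. The disk $\DD/R$ embeds in $\DD/R_1\times\DD/R_2$ as the set of pairs of classes which intersect. Whether two classes intersect depends only on the cyclic order of their vertices, so this set is invariant. The resulting action on $\DD/R$ extends the action on $S^1$, so it is faithful and preserves orientation.

A point of $P$ is a pair $(A_1,A_2)$ of faces which intersect but share no vertex. Their images in $S^2$ are distinct, and they define $e(A_1,A_2)$.
\end{proof}

Next we add a time coordinate. The model is Gromov's geodesic flow of a hyperbolic group, which can be described by a cocycle on pairs of boundary points (see \cite{Tanaka}). The following construction uses only the convergence property.

\begin{lem}\label{lem:cocycle}
Let $G$ be a convergence group on $S^2$. There is a continuous cocycle $c\colon G\times X\to\RR$ such that the action $g(x,t)=(gx,t+c(g,x))$ on $X\times\RR$ is properly discontinuous.
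\end{lem}

\begin{proof}
Let $\Theta\subset X\times S^2$ be the space of distinct triples. The action on $\Theta$ is properly discontinuous, so $\Theta/G$ is Hausdorff, locally compact and $\sigma$-compact. We can therefore choose countably many compact boxes $V_k\times W_k\subset\Theta$, with each $W_k$ a closed disk, and continuous functions $\rho_k\colon X\to[0,1]$ supported in $V_k$, with two properties. The family of all translates of the boxes is locally finite in $\Theta$, and the translates of the sets $\rho_k^{-1}(1)\times W_k$ cover $\Theta$.

Pick $w_k\in W_k$. For $x=(u,v)\in X$, define a measure on $S^2\setminus\{u,v\}$ by
$$\mu_x=\sum_k\sum_{g\in G}\rho_k(gx)\,\delta_{g^{-1}w_k}.$$
Then $g_*\mu_x=\mu_{gx}$. Suppose $F$ is continuous on $\Theta$ and its support is compact over each compact subset of $X$. Then $\int F(x,w)\,d\mu_x(w)$ is a locally finite sum of continuous functions of $x$, so it is continuous.

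Let $N$ be an open disk about $u$ whose closure misses $v$. We claim that $\mu_x(N\setminus\{u\})=\infty$. The set $\{x\}\times(N\setminus\{u\})$ is not relatively compact in $\Theta$, so it meets $g^{-1}(\rho_k^{-1}(1)\times W_k)$ for infinitely many pairs $(g,k)$. Only finitely many of these sets meet $\{x\}\times\partial N$. Each of the others has $\rho_k(gx)=1$ and $g^{-1}W_k\subset N$, so it contributes mass $1$. This proves the claim.

Choose a continuous function $f\colon X\times S^2\to[0,1]$ of $((u,v),w)$ which equals $0$ near the set $\{w=u\}$ and $1$ near the set $\{w=v\}$. Put
$$c(g,x)=\int\big(f(gx,gw)-f(x,w)\big)\,d\mu_x(w).$$
The integrand vanishes near both sets, so $c$ is finite and continuous. The equivariance of $\mu_x$ gives $c(gh,x)=c(g,hx)+c(h,x)$.

Suppose the action is not properly discontinuous. Then there are distinct $g_n$ and points $x_n\to x=(u,v)$ such that $g_nx_n\to(u',v')\in X$ and $c(g_n,x_n)$ is bounded. We may assume that $(g_n)$ collapses, with $g_n\to a$ away from $b$. Both $(u,u')$ and $(v,v')$ lie on the corresponding cross, so $(b,a)$ is $(u,v')$ or $(v,u')$. Replacing $(g_n,x_n)$ by $(g_n^{-1},g_nx_n)$ if necessary, we assume $(b,a)=(u,v')$.

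Choose $N$ as above so small that $f(x_n,\cdot)=0$ on $N$ for large $n$. Let $\psi\colon S^2\to[0,1]$ be continuous with compact support in $N\setminus\{u\}$. Since $g_n\to v'$ away from $u$, for large $n$ we have $f(g_nx_n,g_nw)=1$ whenever $w\notin N$ or $\psi(w)>0$. The integrand defining $c(g_n,x_n)$ is then at least $\psi$ everywhere. Hence
$$\liminf_n c(g_n,x_n)\ge\int\psi\,d\mu_x.$$
By the claim the right side can be made arbitrarily large, which is a contradiction.
\end{proof}

Combining Theorem \ref{thm:sphere} with the last two lemmas gives the following.

\begin{thm}\label{thm:R3}
For any admissible pair, the formula $g(p,t)=(gp,t+c(g,e(p)))$ defines a faithful, orientation-preserving, properly discontinuous action of $\Aut(\Lambda_1,\Lambda_2)$ on $P\times\RR\cong\RR^3$. \qed
\end{thm}

\subsection{Proof of Theorem \ref{thm:kleinian}}

We use the following known results. Items (ii) and (iii) are needed only for groups with torsion.
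\begin{itemize}
\item[(i)] An irreducible 3-manifold with finitely generated fundamental group has a compact irreducible submanifold with the same fundamental group (Scott \cite{Scott}). If the fundamental group of a compact orientable irreducible 3-manifold is infinite and contains no $\ZZ^2$, then it is isomorphic to a convex cocompact Kleinian group (Thurston and Perelman; see \cite{Kapovich,AFW}).
\item[(ii)] If a 3-orbifold has universal cover $\RR^3$ and finitely generated fundamental group, then it has a compact suborbifold with the same fundamental group (Feighn--Mess \cite{FM}).
\item[(iii)] A compact 3-orbifold with no bad 2-suborbifold is finitely covered by a manifold \cite{BLP}.
\item[(iv)] A torsion-free convex cocompact Kleinian group is isomorphic to a subgroup of a cocompact one (Brooks \cite{Brooks}). A closed hyperbolic 3-manifold has a finite cover which fibers over the circle (Agol \cite{Agol}).
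\end{itemize}

Let $G$ be a nontrivial pseudo-fibered group, acting on $\RR^3$ as in Theorem \ref{thm:R3}. If $G$ is torsion-free, the action is free. Then $\RR^3/G$ is an orientable 3-manifold, and it is irreducible because its universal cover is. By Theorem \ref{thm:tits}, $G$ contains no $\ZZ^2$. By (i), it is isomorphic to a convex cocompact Kleinian group.

In general, the stabilizer $F$ of a point of $P\times\RR$ is a finite subgroup of $\Homeop(S^1)$, so it is cyclic. By Ker\'ekj\'art\'o's theorem its action on $P$ is conjugate to an action by rotations. Replace the coordinate $t$ by its average over $F$, which differs from $t$ by a continuous function of $p$. In the new coordinates $F$ acts by rotations about an axis. So $\RR^3/G$ is an orbifold, whose underlying space is a 3-manifold and whose singular set is a locally flat, properly embedded 1-manifold. Such a pair can be triangulated \cite{Bing}, and hence smoothed. The orbifold is covered by a manifold, so it has no bad suborbifold. By (ii) and (iii), $G$ has a finite index subgroup acting freely on $\RR^3$. By the description of finite cyclic subgroups just given, this subgroup is torsion-free. It is isomorphic to a convex cocompact group, so $G$ is word-hyperbolic.

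Conversely, by (iv) and Selberg's lemma, a convex cocompact Kleinian group has a finite index subgroup which embeds in the fundamental group of a closed orientable hyperbolic surface bundle. Such a bundle group is pseudo-fibered \cite[Section 2]{ABS}, and so are its finitely generated subgroups. \qed

\subsection{Remarks on the promotion conjecture}

The conjecture of \cite{ABS} concerns a torsion-free pseudo-fibered group which is not a nontrivial free product. It predicts that the group is virtually abelian, or conjugate into $\mathrm{PSL}_2(\RR)$, or isomorphic to a closed hyperbolic 3-manifold group.

\begin{cor}\label{cor:promotion}
The conjecture is false as stated. It is true if closed hyperbolic 3-manifold groups are replaced by convex cocompact Kleinian groups.
\end{cor}

\begin{proof}
The second assertion is part of Theorem \ref{thm:kleinian}. For the first, take a compact orientable hyperbolic 3-manifold with nonempty totally geodesic boundary. By Theorem \ref{thm:kleinian}, the fundamental group $G$ of some finite cover is pseudo-fibered. The boundary is incompressible, so $G$ is freely indecomposable and contains a closed hyperbolic surface group, which has infinite index. Hence $G$ is not virtually abelian and is not isomorphic to a Fuchsian group. It is discrete by Theorem \ref{thm:sphere}, so it is not conjugate into $\mathrm{PSL}_2(\RR)$. Finally $H_3(G;\ZZ/2)=0$, which rules out the third case.
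\end{proof}

When the manifold is closed, a standard homological argument identifies the action as well as the group. For groups arising from pseudo-Anosov flows this recovers a theorem of Fenley \cite{Fenley}.

\begin{prop}\label{prop:closed}
Suppose a pseudo-fibered group $G$ is isomorphic to the fundamental group of a closed hyperbolic 3-manifold. Then its action on $S^2$ is conjugate to its action on $\partial\HH^3$.
\end{prop}

\begin{proof}
The group acts freely and properly discontinuously on the space $\Theta$ of distinct triples, a 6-manifold homotopy equivalent to $\mathrm{SO}(3)$. With $\ZZ/2$ coefficients, the spectral sequence $H_p(G;H_q(\Theta))\Rightarrow H_{p+q}(\Theta/G)$ vanishes for $p>3$ and for $q>3$. Thus $H_6(\Theta/G)\cong H_3(G)\ne0$, and $\Theta/G$ is compact. A convergence group on $S^2$ which is cocompact on triples has Gromov boundary equivariantly homeomorphic to $S^2$ \cite{Bowditch98}.
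\end{proof}

\section{Purely hyperbolic groups and convergence group actions on $S^1$}\label{sec:fuchsian}

In this section $(\Lambda_1,\Lambda_2)$ is a pseudo-fibered pair, and $G$ is a finitely generated, torsion-free, purely hyperbolic group of automorphisms. By Lemma \ref{lem:elements}, every $g\ne1$ in $G$ is hyperbolic with generic fixed points. The endpoints of a compact set of leaves stay away from these fixed points, so
\begin{equation}\label{eq:escape}
\text{as $|n|\to\infty$, the diameter of $g^nl$ tends to $0$, uniformly for $l$ in a compact set of leaves.}
\end{equation}
In particular, every leaf has trivial stabilizer.

\subsection{Saddle sequences}

A \emph{saddle sequence} is a step sequence with $k=2$ such that $l=a_1a_2$ is a leaf of one lamination and $m=b_1b_2$ is a leaf of the other. We call $l$ its \emph{attracting leaf} and $m$ its \emph{repelling leaf}. Note that $g_ns\to l$ for every leaf $s$ crossing $m$, and $g_n^{-1}t\to m$ for every leaf $t$ crossing $l$. Such leaves $s$ and $t$ exist, by \eqref{eq:endpoints} and Lemma \ref{lem:basic}(2).

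Saddle sequences correspond to the case left open in the last proof of \cite{ABS}. They are the only obstruction to convergence on the circle.

\begin{lem}\label{lem:saddle}
Every sequence of distinct elements of $G$ has a subsequence which collapses on $S^1$ or is a saddle sequence. For a saddle sequence in $G$, no $G$-translate of the attracting leaf crosses the repelling leaf.
\end{lem}

\begin{proof}
Type (1) of Proposition \ref{prop:dichotomy} cannot occur in $G$. Consider type (2) with $k\ge2$. Applying $g_n$ to a small leaf of a rainbow at $b_j$ shows that $a_ja_{j+1}$ is a leaf. Consecutive leaves share an endpoint, so they all belong to one lamination, say $\Lambda_1$. Then all the $a_j$ are $2$-free, so $k=2$. Applying $g_n^{-1}$ to a leaf of $\Lambda_2$ crossing $a_1a_2$ shows that $b_1b_2\in\Lambda_2$.

Suppose $fl$ crosses $m$, with $f\in G$. Small closed arcs $N_1,N_2$ about the endpoints of $fl$ lie in different components of $S^1\setminus m$. For large $n$, the map $fg_n$ sends $N_1,N_2$ into the interiors of $N_1,N_2$ in some order. So its square sends each arc into its own interior. The square is then nontrivial and has at least four fixed points, which is impossible.
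\end{proof}

Call a subgroup of $G$ \emph{dispersive} if, for every leaf $l$ of either lamination and every sequence of distinct elements $g_n$ of the subgroup, the diameter of $g_nl$ tends to $0$. Cyclic subgroups are dispersive by \eqref{eq:escape}. A dispersive group contains no saddle sequence, so it is a convergence group on $S^1$.

\subsection{An action on an $\RR$-tree}

In this subsection and the next, $G$ is not cyclic. By \eqref{eq:finiteorbit} it has no finite orbit. So it has a unique minimal set $L\subset S^1$, which is the circle or a Cantor set \cite{Ghys}. The attracting fixed points of elements of $G$ form a dense subset of $L$. Call a leaf \emph{essential} if both of the open arcs it bounds meet $L$.

\begin{lem}\label{lem:axis}
Every essential leaf separates the two fixed points of some element of $G$.
\end{lem}

\begin{proof}
Let $U,V$ be the two open arcs. Choose $f,h\in G$ with attracting points in $U$ and $V$ respectively. If neither element works, their repelling points lie in $U$ and $V$ respectively. Then $f^n\overline V\subset U$ and $h^n\overline U\subset V$ for large $n$. So $f^nh^n$ maps $\overline U$ into $U$, and it has a fixed point in each arc.
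\end{proof}

Let $O$ be the median in $\Lambda_1$ of three attracting fixed points. Iterating hyperbolic elements shows that every open arc meeting $L$ contains all the vertices of some translate of $O$. For translates $A,B$ of $O$, let $[A,B]$ be the set of leaves of $\Lambda_1$ separating their interiors. These are the leaves which meet a fixed segment joining the two interiors. So $[A,B]$ is compact and open in $\Lambda_1$, and it is linearly ordered along the segment.

The set $E$ of essential leaves of $\Lambda_1$ is the union of the sets $[A,B]$. Indeed, an essential leaf has a translate of $O$ on each side. Conversely, a side which contains a translate of $O$ contains at least two of the three corresponding points of $L$. Writing elements as words in a finite symmetric generating set, we get $E=GK$, where $K$ is the union of the sets $[O,gO]$ over the generators $g$. Since $K$ is compact, Zorn's lemma gives a set $S\subset E$ which is minimal among the nonempty invariant subsets closed in $E$. Every orbit in $S$ is dense in $S$.

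By an \emph{interval} we mean an order-convex subset of some $S\cap[A,B]$. Convexity does not depend on $A$ and $B$: it means that the set contains every leaf of $S$ separating two of its members. The intersection of two intervals is an interval, and their difference is a union of at most two disjoint intervals. An interval is \emph{thick} if it has nonempty interior in $S$.

The next two lemmas are in the spirit of Levitt's theorem on non-nesting actions on trees \cite{Levitt}. The measure is obtained by Haar's covering argument.

\begin{lem}\label{lem:measure}
There is a $G$-invariant finitely additive measure $\mu$ on the finite unions of intervals which is finite on all intervals and positive on thick ones.
\end{lem}

\begin{proof}
If $S$ has an isolated point, then it is discrete by minimality, and the counting measure works. Assume that $S$ has no isolated point.

If $J$ is thick, the translates of its interior cover $S$. Intervals are relatively compact in $S$, so the least number $(I:J)$ of translates of $J$ covering an interval $I$ is finite. It is also the least number of consecutive subintervals into which $I$ can be cut so that each lies in a translate of $J$. For a thick interval $I'$, and for a partition of $I$ into intervals $I_1,\dots,I_r$, we thus have
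\begin{equation}\label{eq:haar}
(I:J)\le(I:I')(I':J),\qquad 0\le\sum_{k}(I_k:J)-(I:J)\le r-1.
\end{equation}

Fix a thick interval $I_0$ and a leaf $s_0\in S$. Let $J_1\supset J_2\supset\cdots$ be open intervals forming a neighborhood basis at $s_0$. We claim that the nondecreasing sequence $(I_0:J_n)$ is unbounded. Suppose it is bounded by $N$, and choose $N$ disjoint thick subintervals of $I_0$. Any $N-1$ cuts leave one of them intact. So one of them, say $I$, lies in a translate of $J_n$ for infinitely many $n$. On the other hand, some translate $fs_0$ lies in the interior of $I$, so $fJ_n\subsetneq I$ for large $n$. Hence $gI\subsetneq I$ for some $g\in G$. This contradicts \eqref{eq:escape}.

Define $\mu(I)$ as the limit of $(I:J_n)/(I_0:J_n)$ along a nonprincipal ultrafilter. It is invariant. By \eqref{eq:haar}, we have $\mu(I)\le(I:I_0)$, and $\mu(I)\ge1/(I_0:I)$ when $I$ is thick. By \eqref{eq:haar} and the claim, $\mu$ is additive on intervals. Since the intervals form a semiring, $\mu$ extends to their finite unions.
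\end{proof}

By a \emph{$G$-tree} we mean an $\RR$-tree with an isometric action of $G$ which has unbounded orbits, and in which no nontrivial element fixes a nondegenerate arc pointwise.

\begin{lem}\label{lem:tree}
Let $m$ be an essential leaf of $\Lambda_2$ which crosses no leaf of $S$. Let $H$ be the group of all $g\in G$ such that no leaf of $S$ separates $m$ from $gm$. Then $H$ fixes a point in some $G$-tree.
\end{lem}

\begin{proof}
For translates $A,B$ of $O$, put $d(A,B)=\mu(S\cap[A,B])$. Given four translates, each leaf divides them into two groups. Since leaves do not cross, at most one of the three divisions into two pairs occurs. So $d$ is an invariant pseudometric satisfying the four point condition. Its metric quotient therefore embeds equivariantly in an $\RR$-tree which is the union of the segments between its points \cite[Chapter 2]{Chiswell}. Let $T$ be the completion of this tree.

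\emph{Orbits are unbounded.} By Lemma \ref{lem:axis}, there are $g\in G$ and a compact thick interval $J$ whose leaves all separate the fixed points of $g$. Any finitely many of the intervals $g^jJ$ lie in $[g^{-n}O,g^nO]$ for large $n$. By \eqref{eq:escape}, infinitely many of them are pairwise disjoint. Hence $d(g^{-n}O,g^nO)\to\infty$.

\emph{Arc stabilizers are trivial.} Suppose $g\ne1$ fixes a nondegenerate arc. After shrinking, the arc lies in the segment of $T$ joining two translates $A,B$ of $O$. It then also lies in the segment joining $A'=g^nA$ and $B'=g^nB$, for every $n$. In a tree, such an overlap forces
$$d(A,A')+d(B,B')\ne d(A,B')+d(B,A').$$
But a leaf outside $[A,B]\cap[A',B']$ is counted equally often on the two sides. By \eqref{eq:escape} this intersection is empty for large $n$, which is a contradiction.

\emph{The group $H$ has a fixed point.} Choose translates $A,B$ of $O$ on opposite sides of $m$. A leaf of $S$ separating $O$ from $m$ lies on one side of $m$, and it separates $O$ from the whole of the other side. So it belongs to $C=[O,A]\cup[O,B]$. For $h\in H$, a leaf of $S\cap[O,hO]$ separates $O$ from $m$, or $hO$ from $hm$. Hence $d(O,hO)\le2\mu(S\cap C)$. A group with a bounded orbit in a complete $\RR$-tree fixes a point.
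\end{proof}

\subsection{From semi-conjugacy to conjugacy}

Let $\sigma$ be the monotone map which collapses the closure of each component of $S^1\setminus L$ to a point. Its image is a circle on which $G$ acts minimally. This action is faithful, since an element of its kernel would fix infinitely many points of $L$. We call it the \emph{collapsed action}.

\begin{prop}\label{prop:collapsed}
Suppose that all point stabilizers in all $G$-trees are dispersive. Then the collapsed action is a convergence action.
\end{prop}

\begin{proof}
If one of the two leaves of a saddle sequence is not essential, then $\sigma\times\sigma$ collapses one of the four segments of its staircase. The staircase then maps into a cross. So by Lemma \ref{lem:saddle}, it suffices to rule out a saddle sequence $(g_n)$ whose attracting leaf $l$ and repelling leaf $m$ are both essential. Inverting the sequence if necessary, assume $l\in\Lambda_1$ and $m\in\Lambda_2$.

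First, $m$ crosses no leaf $s$ of $S$. Otherwise $g_ns\to l$. Since $l\in E$ and $S$ is closed in $E$, this gives $l\in S$. By minimality some translate of $l$ is so close to $s$ that it crosses $m$, contrary to Lemma \ref{lem:saddle}. Thus Lemma \ref{lem:tree} applies, and the group $H$ defined there is dispersive.

Next, the chords $gm$, $g\in G$, form a locally finite family in the open disk. If not, there are distinct $f_n\in G$ such that $f_nm$ converges to a leaf $m'\in\Lambda_2$. The leaf $m'$ crosses no leaf of $S$. For large $n$ no leaf of $S$ separates $f_nm$ from $m'$, since such leaves would converge to $m'$, and $m'\notin\Lambda_1$. So there is $N$ such that $f_N^{-1}f_n\in H$ for all $n\ge N$. But $f_N^{-1}f_nm\to f_N^{-1}m'$, and $H$ is dispersive. This is a contradiction.

The family $Gm$ therefore has a dual simplicial tree, whose vertices are its complementary regions. Leaf stabilizers are trivial, and orbits are unbounded by Lemma \ref{lem:axis}. So this is a $G$-tree, and the stabilizer of each region is dispersive.

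Choose a leaf $t\in\Lambda_2$ crossing $l$. By Lemma \ref{lem:saddle} it is not a translate of $m$, so it lies in one region $Q$. Since $g_n^{-1}t\to m$, the region $g_n^{-1}Q$ is adjacent to $m$ for large $n$. Pass to a subsequence along which this region is constant. Then the distinct elements $g_1g_n^{-1}$ stabilize $Q$, and $g_1g_n^{-1}t\to g_1m$. This is again a contradiction.
\end{proof}

To undo the collapse we use the structure of a geodesic lamination $\lambda$ on a complete hyperbolic surface of finite area \cite[Chapter I.4]{CEG}. Such a $\lambda$ is nowhere dense, and its complement has only finitely many \emph{spikes}, that is, ends bounded by two asymptotic half-leaves. Each half-leaf runs into a puncture or accumulates on a compact minimal sublamination. If a compact minimal lamination is not a closed geodesic, then in $\HH^2$ each side of a complementary region shares each of its endpoints with another side of that region.

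\begin{prop}\label{prop:uncollapse}
Suppose that the collapsed action is a convergence action. Then one of the following holds.
\begin{enumerate}
\item $G$ is free and dispersive.
\item $G$ is conjugate to a cocompact Fuchsian group, and for all $l\in\Lambda_1$ and $m\in\Lambda_2$ some translate of $l$ crosses $m$.
\end{enumerate}
\end{prop}

\begin{proof}
By the Convergence Group Theorem we may identify the collapsed action with a Fuchsian action on $\partial\HH^2$. It is minimal and $G$ is finitely generated, so $\Sigma=\HH^2/G$ has finite area. The images under $\sigma$ of the essential leaves of $\Lambda_i$ form a nonempty invariant geodesic lamination $\lambda_i$ of $\HH^2$.

We claim that $\sigma^{-1}(c)$ is a nondegenerate arc exactly when $c$ is a parabolic point. If $c$ is parabolic, a generator of its stabilizer has two fixed points on the original circle. Both lie in $\sigma^{-1}(c)$, so this fiber is nondegenerate and they are its endpoints.

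Conversely, suppose $\sigma^{-1}(c)$ is nondegenerate. As observed in \cite[Section 2.1]{ABS}, a rainbow at one of its endpoints maps to infinitely many leaves of some $\lambda_i$ ending at $c$. Since $\lambda_i$ is nowhere dense, there is a spike at $c$ between any two of them. There are finitely many orbits of spikes, so some $g\ne1$ fixes $c$. The two fixed points of $g$ on the original circle are then the endpoints of $\sigma^{-1}(c)$. So $g$ fixes no other point of $\partial\HH^2$, and $c$ is parabolic. This proves the claim.

Now suppose $\lambda\subset\lambda_i$ is the preimage of a compact minimal lamination of $\Sigma$. Its endpoints are not parabolic, so $\sigma$ is injective over them, and we may regard its leaves as leaves of $\Lambda_i$. They have trivial stabilizers, so they do not cover a closed geodesic. Each side of a complementary region of $\lambda$ thus extends to a chain of sides, in which consecutive sides share an endpoint. By looseness the chain lies in one face of $\Lambda_i$. This face has finitely many vertices, so the chain closes up. Hence every complementary region of $\lambda$ is a finite ideal polygon.

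Suppose $\Sigma$ has a puncture, so that $G$ is free. Then no such $\lambda$ exists, because one of its complementary regions would contain a horoball. So all endpoints of $\lambda_1$ and $\lambda_2$ are parabolic. By the claim, every endpoint of a leaf of $\Lambda_1$ or $\Lambda_2$, essential or not, lies in a nondegenerate fiber of $\sigma$. The endpoints of these fibers are generic, so all endpoints of leaves lie in $S^1\setminus L$. The stabilizer of each component of $S^1\setminus L$ is cyclic and acts freely on it. So $G$ acts properly discontinuously on $S^1\setminus L$, and translates of a leaf by distinct elements cannot converge to a leaf. This gives (1).

If $\Sigma$ is closed, then $\sigma$ is a homeomorphism by the claim. For $l\in\Lambda_1$, the closure of $Gl$ contains some $\lambda$ as above. A leaf $m\in\Lambda_2$ shares no endpoint with $\lambda$, so it is neither a leaf of $\lambda$ nor a diagonal of a complementary polygon. It therefore crosses a leaf of $\lambda$, and hence a translate of $l$. This gives (2).
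\end{proof}

\subsection{Proof of Theorem \ref{thm:fuchsian}}

We need two known results on minimal, nontrivial isometric actions on $\RR$-trees with trivial arc stabilizers.
\begin{itemize}
\item For a free group of rank $n\ge2$, every point stabilizer has rank at most $n-1$. This follows from the index inequality of Gaboriau and Levitt \cite[Theorem III.2]{GL}.
\item For a closed orientable hyperbolic surface group, the tree is dual to a measured geodesic lamination (Skora \cite{Skora}). In particular, point stabilizers are finitely generated free groups.
\end{itemize}
The conclusions about stabilizers hold for all $G$-trees. Indeed, an element fixing a point outside the minimal subtree fixes an initial segment of a path from that point to the subtree, and so is trivial.

By Theorem \ref{thm:kleinian}, a purely hyperbolic pseudo-fibered group has a torsion-free subgroup $G$ of finite index. Any sequence in the larger group has a subsequence in a single coset of $G$. So it suffices to show that $G$ is a convergence group on $S^1$.

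\emph{Case 1: $G$ is free.} We show by induction on the rank that $G$ is dispersive. This holds in rank at most one. In higher rank, the point stabilizers in $G$-trees have smaller rank, so they are dispersive. Propositions \ref{prop:collapsed} and \ref{prop:uncollapse} then apply. A free group is not a cocompact Fuchsian group, so $G$ is dispersive.

\emph{Case 2: $G$ is a closed orientable hyperbolic surface group.} The point stabilizers in $G$-trees are dispersive by Case 1. By Propositions \ref{prop:collapsed} and \ref{prop:uncollapse}, conclusion (2) of the latter holds.

\emph{Case 3: $G$ is any group which is not free.} By Grushko's theorem, $G$ has a finitely generated free factor which is freely indecomposable and not cyclic. By Theorem \ref{thm:kleinian}, this factor is the fundamental group of a compact orientable hyperbolic 3-manifold which is closed or has incompressible boundary. So it contains a closed orientable hyperbolic surface group $G_0$, given by a boundary component or by the theorem of Kahn and Markovic \cite{KM}. By Case 2, every leaf of $\Lambda_1$ has a $G_0$-translate crossing any given leaf of $\Lambda_2$. By Lemma \ref{lem:saddle}, $G$ has no saddle sequence, and it is a convergence group on $S^1$.

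The second assertion of the theorem follows from the Convergence Group Theorem. \qed

\medskip

Two questions remain open. The first concerns the fact that Theorem \ref{thm:kleinian} identifies the group, while Proposition \ref{prop:closed} identifies its action on $S^2$ only in the closed case.

\begin{ques}
Is the action of every pseudo-fibered group on $S^2$ topologically conjugate to the action of a Kleinian group, possibly a geometrically infinite one?
\end{ques}

The second concerns finite generation, which is used for Theorems \ref{thm:kleinian} and \ref{thm:fuchsian} but not for Theorems \ref{thm:sphere}, \ref{thm:tits} and \ref{thm:R3}.

\begin{ques}
Let $G$ be an infinitely generated group of automorphisms of a pseudo-fibered pair. Is $G$ isomorphic to a Kleinian group? If $G$ is purely hyperbolic, is it conjugate to a Fuchsian group?
\end{ques}

\begin{thebibliography}{99}

\bibitem{Agol} I.~Agol. The virtual Haken conjecture. {\em Doc. Math.}, 18:1045--1087, 2013.

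\bibitem{ABS} J.~Alonso, H.~Baik, and E.~Samperton. On laminar groups, Tits alternatives and convergence group actions on $S^2$. {\em J. Group Theory}, 22(3):359--381, 2019. arXiv:1411.3532.

\bibitem{AFW} M.~Aschenbrenner, S.~Friedl, and H.~Wilton. {\em 3-Manifold Groups}. European Mathematical Society, 2015.

\bibitem{Baik} H.~Baik. Fuchsian groups, circularly ordered groups and dense invariant laminations on the circle. {\em Geom. Topol.}, 19(4):2081--2115, 2015.

\bibitem{BJK} H.~Baik, H.~Jung, and K.~Kim. Groups acting on veering pairs and Kleinian groups. arXiv:2206.10874.

\bibitem{BK} H.~Baik and K.~Kim. Laminar groups and 3-manifolds. arXiv:1912.04553.

\bibitem{BWZ} H.~Baik, C.~Wu, and B.~Zhao. Reconstruction of Anosov flows from infinity. arXiv:2407.07634.

\bibitem{BBM} T.~Barthelm\'e, C.~Bonatti, and K.~Mann. Completing prelaminations. arXiv:2406.18917.

\bibitem{BFM} T.~Barthelm\'e, S.~Fenley, and K.~Mann. Reconstructing flows from the orbit space. arXiv:2509.01594.

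\bibitem{Bing} R.~H. Bing. Locally tame sets are tame. {\em Ann. of Math.}, 59:145--158, 1954.

\bibitem{BLP} M.~Boileau, B.~Leeb, and J.~Porti. Geometrization of 3-dimensional orbifolds. {\em Ann. of Math.}, 162:195--290, 2005.

\bibitem{Bowditch98} B.~H. Bowditch. A topological characterisation of hyperbolic groups. {\em J. Amer. Math. Soc.}, 11:643--667, 1998.

\bibitem{Bowditch99} B.~H. Bowditch. Convergence groups and configuration spaces. In {\em Geometric Group Theory Down Under}, pages 23--54. de Gruyter, 1999.

\bibitem{Brooks} R.~Brooks. Circle packings and co-compact extensions of Kleinian groups. {\em Invent. Math.}, 86:461--469, 1986.

\bibitem{CD} D.~Calegari and N.~Dunfield. Laminations and groups of homeomorphisms of the circle. {\em Invent. Math.}, 152:149--204, 2003.

\bibitem{CL} D.~Calegari and I.~Loukidou. CaTherine wheels. arXiv:2604.24619.

\bibitem{CEG} R.~D. Canary, D.~B.~A. Epstein, and P.~L. Green. Notes on notes of Thurston. In {\em Fundamentals of Hyperbolic Geometry: Selected Expositions}. Cambridge University Press, 2006.

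\bibitem{CT} J.~W. Cannon and W.~P. Thurston. Group invariant Peano curves. {\em Geom. Topol.}, 11:1315--1355, 2007.

\bibitem{CJ} A.~Casson and D.~Jungreis. Convergence groups and Seifert fibered 3-manifolds. {\em Invent. Math.}, 118:441--456, 1994.

\bibitem{Chiswell} I.~Chiswell. {\em Introduction to $\Lambda$-Trees}. World Scientific, 2001.

\bibitem{FM} M.~Feighn and G.~Mess. Conjugacy classes of finite subgroups of Kleinian groups. {\em Amer. J. Math.}, 113:179--188, 1991.

\bibitem{Fenley} S.~Fenley. Ideal boundaries of pseudo-Anosov flows and uniform convergence groups with connections and applications to large scale geometry. {\em Geom. Topol.}, 16:1--110, 2012.

\bibitem{FL} S.~Frankel and M.~Landry. From quasigeodesic to pseudo-Anosov flows. Preprint.

\bibitem{Gabai} D.~Gabai. Convergence groups are Fuchsian groups. {\em Ann. of Math.}, 136:447--510, 1992.

\bibitem{GL} D.~Gaboriau and G.~Levitt. The rank of actions on $\RR$-trees. {\em Ann. Sci. \'Ecole Norm. Sup.}, 28:549--570, 1995.

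\bibitem{Ghys} \'E.~Ghys. Groups acting on the circle. {\em Enseign. Math.}, 47:329--407, 2001.

\bibitem{KM} J.~Kahn and V.~Markovic. Immersing almost geodesic surfaces in a closed hyperbolic three manifold. {\em Ann. of Math.}, 175:1127--1190, 2012.

\bibitem{Kapovich} M.~Kapovich. {\em Hyperbolic Manifolds and Discrete Groups}. Birkh\"auser, 2001.

\bibitem{Kovacevic} N.~Kova\v{c}evi\'c. Examples of M\"obius-like groups which are not M\"obius groups. {\em Trans. Amer. Math. Soc.}, 351:4823--4835, 1999.

\bibitem{Levitt} G.~Levitt. Non-nesting actions on real trees. {\em Bull. London Math. Soc.}, 30:46--54, 1998.

\bibitem{MT} K.~Mann and S.~J. Taylor. A characterization of pseudo-Anosov orbit spaces via bifoliated planes. arXiv:2606.16588.

\bibitem{MSS} J.~F. Manning, S.~Schleimer, and H.~Segerman. From veering triangulations to convergence actions and back again. arXiv:2609.14598.

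\bibitem{Moore} R.~L. Moore. Concerning upper semi-continuous collections of continua. {\em Trans. Amer. Math. Soc.}, 27:416--428, 1925.

\bibitem{Scott} G.~P. Scott. Compact submanifolds of 3-manifolds. {\em J. London Math. Soc.}, 7:246--250, 1973.

\bibitem{Skora} R.~K. Skora. Splittings of surfaces. {\em J. Amer. Math. Soc.}, 9:605--616, 1996.

\bibitem{Tanaka} R.~Tanaka. Topological flows for hyperbolic groups. arXiv:1912.03808.

\bibitem{Thurston97} W.~P. Thurston. Three-manifolds, foliations and circles, I. arXiv:math/9712268.

\bibitem{Tukia88} P.~Tukia. Homeomorphic conjugates of Fuchsian groups. {\em J. Reine Angew. Math.}, 391:1--54, 1988.

\bibitem{Tukia94} P.~Tukia. Convergence groups and Gromov's metric hyperbolic spaces. {\em New Zealand J. Math.}, 23:157--187, 1994.

\end{thebibliography}

\end{document}
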